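\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\REG}{\mathit{REG}}
\newcommand{\one}{\mathbf 1}

\title{Correlation-Robust Optimal Auctions with Two Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auctioneer knows the marginal distributions of two bidders' valuations and maximizes her worst-case revenue over all correlation structures. \citet{zhang} found the best dominant-strategy mechanism when the marginals are identical, have a concave revenue curve, and have a large atom at the top. We remove the symmetry and the atom: for any two concave revenue curves, an explicit \textit{score auction} is optimal among \textit{all} dominant-strategy mechanisms. After ironing, concavity can be weakened to a condition at a single point. For identical Myerson-regular marginals we determine exactly when a second-price auction with a random reserve is optimal. It is for uniform and exponential marginals. For Pareto marginals with finite mean it is not, and two sequential posted prices are optimal instead. An example shows that auctions of our form are not optimal for every pair of marginals.

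\medskip
\noindent\textbf{Keywords:} Robust mechanism design, unknown correlation, asymmetric bidders, random reserve, ironing.

\medskip
\noindent\textbf{JEL Codes:} C72, D44, D82.
\end{abstract}

\section{Introduction}

Optimal auction theory usually starts from a known joint distribution of valuations, as in \citet{myerson}. In the correlation-robust approach of \citet{carroll}, the auctioneer knows only the marginals. She ranks mechanisms by their \textit{revenue guarantee}, the lowest expected revenue among joint distributions with those marginals. A mechanism with the highest guarantee is a \textit{maxmin mechanism}.

\citet[Theorem 1]{zhang} solves this problem over all dominant-strategy mechanisms for two bidders under three hypotheses. The bidders have the same marginal $F$ on $[0,\bar v]$. The function $x^2f(x)$ is non-decreasing, which means that the posted-price revenue curve $R(x)=x\Pr(v\ge x)$ is concave. Finally, $F$ has an atom at $\bar v$ of size at least $\bar v^{-2}\int_{(0,\bar v)}x^2f(x)\,dx$. The solution is a second-price auction with a reserve uniform on $[0,\bar v]$. The third hypothesis excludes every continuous distribution. Without it, optimality has been shown only among \textit{standard} mechanisms, which never serve the lower bidder.

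The first main result (Theorem \ref{t1}) concerns two arbitrary bounded marginals. Let $\hat R_i$ be the concave envelope of bidder $i$'s revenue curve, and define
\[
\Phi(s)=\frac1s\int_0^s\!\!\int_0^s\max\{\hat R_1'(u),\hat R_2'(w)\}\,du\,dw .
\]
This function is concave. If its maximizer $s^*$ is not inside an ironed interval, then the optimal guarantee is exactly $\Phi(s^*)$. It is attained by an auction that ranks bids by the score $-\hat R_i'(v_i)$ and uses personalized random reserves. For a concave revenue curve, the score is the virtual value multiplied by the density.

The condition on $s^*$ holds whenever both revenue curves are concave. It also holds for non-concave curves under an ironed version of the atom condition. Symmetry can thus be dropped together with either of the other two hypotheses. For example, if valuations are uniform on $[0,1]$, the second-price auction with a reserve uniform on $[0,3/4]$ is maxmin among all dominant-strategy mechanisms, and it guarantees $3/8$.

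The main step is a new worst-case distribution. The known construction for standard mechanisms makes the two valuations independent on the event that bidder 1's is above $s^*$ and bidder 2's is below. The lower bidder can then have the larger virtual value. We instead mix distributions under which the two virtual values are \textit{equal and non-negative} everywhere on the support, so that nothing is gained by choosing one winner over the other.

The second main result (Theorem \ref{t2}) gives the exact scope of the second-price auction for identical Myerson-regular marginals, bounded or not. Let $s^*$ solve $sR(s)=\int_0^sR$. If $R$ is concave on $[0,s^*]$, the second-price auction with a reserve uniform on $[0,s^*]$ is maxmin. Otherwise no standard mechanism is maxmin. The third main result (Theorem \ref{t3}) solves the case of a convex revenue curve, which includes the Pareto distributions with finite mean.

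One would like these auctions to be optimal for all pairs of marginals. Proposition \ref{p5} shows that they are not. We do not obtain an explicit solution for every pair of marginals, and we do not treat three or more bidders.

After a review of related work, Section \ref{s2} sets up the model and Section \ref{s3} explains the method. Section \ref{s4} contains the main results, Section \ref{s5} the counterexample, and Section \ref{s6} concludes. Longer proofs are in the appendices.

\subsection{Related Literature}

The closest papers are \citet{zhang} and \citet{heli}. He and Li show that a second-price auction with a random reserve is maxmin among standard mechanisms when $xf(x)$ is non-decreasing. Besides the theorem above, Zhang extends their result to non-decreasing $x^2f(x)$ (his Theorems 2 and 3). Both papers allow any number of bidders in these results and assume identical marginals. The reserve distribution in our symmetric results is theirs. So are the saddle-point method and the idea of giving the higher bidder a zero virtual value. The full-insurance property of the uniform reserve is Zhang's. What we add is optimality among all mechanisms without an atom, the solution for asymmetric and non-concave revenue curves, and the characterization in Theorem \ref{t2}.

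\citet{bei} allow asymmetric marginals and prove that sequential posted prices approximate the optimal guarantee within a constant factor. \citet{che}, \citet{kocyigit} and \citet{suz} assume that only means and bounds are known. Suzdaltsev finds score auctions to be optimal among deterministic mechanisms in that setting. \citet{bachrach} assume that expected order statistics are known.

We also borrow three tools. The ironing of \citet{myerson} is applied to revenue as a function of price, not of quantile, as in \citet{fedex}. Equal-revenue distributions appear as in \citet{rs}. We pass from larger marginals to smaller ones by matching quantiles, as in the revenue monotonicity argument of \citet{dhp}.

\section{Preliminaries}\label{s2}

\subsection{Notation}
All functions and measures are Borel. We write $|A|$ for Lebesgue measure and $x^+=\max\{x,0\}$. When $i$ is one bidder, $j$ is the other.

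\subsection{Environment}
There is one object and there are two risk-neutral bidders. Bidder $i$'s private valuation $v_i$ has distribution $F_i$ on $[0,\infty)$, with a finite positive mean. The set of joint distributions with marginals $F_1,F_2$ is $\Pi(F_1,F_2)$.

\subsection{Marginal Distributions}
Let $\bar v_i\in(0,\infty]$ be the top of the support of $F_i$, and let $\bar v=\max\{\bar v_1,\bar v_2\}$. Define
\[
D_i(x)=\Pr(v_i\ge x),\qquad R_i(x)=xD_i(x).
\]
The \textit{revenue curve} $R_i$ is upper semicontinuous, satisfies $0\le R_i(x)\le x$, and vanishes at infinity. Moreover, $2\int_0^sR_i=E[\min\{v_i,s\}^2]$. Where there is a density $f_i$, we have $x^2f_i=R_i-xR_i'$, so $R_i$ is concave exactly when $x^2f_i$ is non-decreasing. Subscripts are dropped when $F_1=F_2=F$.

\subsection{Dominant-strategy Mechanisms}
A mechanism consists of an allocation rule $q:[0,\infty)^2\to[0,1]^2$ with $q_1+q_2\le1$ and a payment rule $t:[0,\infty)^2\to\mathbb R^2$. It belongs to the class $\mathcal D$ of dominant-strategy mechanisms if, for all $i$, $v$ and $v_i'$,
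\[
v_iq_i(v)-t_i(v)\ge\max\{0,\ v_iq_i(v_i',v_j)-t_i(v_i',v_j)\}.
\]
It is \textit{standard} if $q_i(v)=0$ whenever $v_i<v_j$. Limiting bids to $[0,\bar v_i]$ would not change the problem over $\mathcal D$, since a mechanism on that domain extends by truncating bids.

\subsection{Objective Function}
For $M=(q,t)$ let $U(M,\pi)=\int(t_1+t_2)\,d\pi$, and put
\[
\REG(M)=\inf_{\pi\in\Pi(F_1,F_2)}U(M,\pi),\qquad \Opt=\sup_{M\in\mathcal D}\REG(M).
\]
A mechanism $M\in\mathcal D$ is \textit{maxmin} if $\REG(M)=\Opt$.

\section{Methodology and Preliminary Analysis}\label{s3}

We look for a mechanism that earns at least some amount under every $\pi\in\Pi(F_1,F_2)$, and for one $\pi^*\in\Pi(F_1,F_2)$ under which no mechanism earns more than that amount. The mechanism is then maxmin, and $\pi^*$ is a \textit{worst-case correlation structure}.

Call $q$ \textit{monotone} if each $q_i$ is non-decreasing in $v_i$, and in that case define
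\begin{equation}\label{eq:T}
T_i^q(v)=\int_0^{v_i}\bigl(q_i(v)-q_i(z,v_j)\bigr)\,dz .
\end{equation}

\begin{lemma}[\citealp{myerson}]\label{l1}
If $(q,t)\in\mathcal D$, then $q$ is monotone and $t_i\le T_i^q$. Conversely, $(q,T^q)\in\mathcal D$ for every monotone allocation rule $q$.
\end{lemma}

For a fixed $v_j$, the payment \eqref{eq:T} is an average of posted prices. Indeed, with $\rho(u)=\inf\{x:q_i(x,v_j)>u\}$, Fubini's theorem gives
\begin{equation}\label{eq:layer}
T_i^q(v)=\int_0^{q_i(v)}\rho(u)\,du .
\end{equation}

\section{Main Results}\label{s4}

Section \ref{s41} treats two bounded marginals. Sections \ref{s42} and \ref{s43} treat identical marginals that may be unbounded.

\subsection{Asymmetric Bidders}\label{s41}

We define the mechanism, state the theorem, and then explain its two bounds.

\begin{definition}
Fix a \textit{cap} $s>0$ and a non-decreasing, right-continuous $\psi:[0,\infty)\to[0,s]$ with $\psi(x)=s$ for $x\ge s$. For $y\ge0$ and $z\in(0,s)$ let
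\[
\chi(y)=|\{x\in[0,s):\psi(x)\le y\}|,\quad r_1(z)=|\{x\in[0,s):\psi(x)<z\}|,\quad r_2(z)=\psi(z).
\]
The \textit{boundary auction} $(s,\psi)$ draws $z$ uniformly from $(0,s)$. Bidder 1 is the \textit{candidate} if $v_1\ge s$ or $\psi(v_1)>v_2$, and otherwise bidder 2 is. The candidate $i$ wins if $v_i\ge r_i(z)$. If bidder 1 wins, she pays $\max\{r_1(z),\chi(v_2)\}$. If bidder 2 wins, she pays $\max\{r_2(z),\psi(v_1)\}$. Losers pay nothing.
\end{definition}

For $\psi(x)=\min\{x,s\}$, this is the second-price auction with a reserve uniform on $[0,s]$ and bids truncated at $s$.

Assume for the rest of this subsection that $\bar v<\infty$. Let $\hat R_i$ be the least concave majorant of $R_i$ on $[0,\bar v_i]$. The \textit{score} of a bid $x$ is
\[
m_i(x)=-\hat R_i'(x+)\quad\text{if }x<\bar v_i,\qquad m_i(x)=+\infty\quad\text{if }x\ge\bar v_i .
\]
It is non-decreasing, right-continuous, and at least $-1$. If $R_i$ is concave and there is a density, then $m_i(x)=xf_i(x)-(1-F_i(x))$.

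For $0<s\le\bar v$, the \textit{score auction} $M_s$ is the boundary auction with cap $s$ and
\[
\psi(x)=|\{w\in[0,s):m_2(w)\le m_1(x)\}|\qquad(x<s).
\]
Apart from ties and bids above the cap, a bidder wins when her score beats two others: her opponent's actual score, and the score her opponent would have had with the bid $z$. Finally, define
\[
\Phi(s)=-\frac1s\int_0^s\!\!\int_0^s\min\{m_1(u),m_2(w)\}\,du\,dw,
\qquad
\delta(s)=\max_{i:\ \bar v_i\ge s}\bigl(\hat R_i(s)-R_i(s)\bigr).
\]

\begin{theorem}\label{t1}
Let $F_1,F_2$ be any distributions with bounded supports. The function $\Phi$ is concave and has a maximizer $s^*\in(0,\bar v]$, and
\[
\Phi(s^*)-\delta(s^*)\le\REG(M_{s^*})\le\Opt\le\Phi(s^*).
\]
If $\delta(s^*)=0$, then $M_{s^*}$ is maxmin among all dominant-strategy mechanisms, it earns $\Phi(s^*)$ under every correlation structure, and a worst-case correlation structure exists. This is the case if
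\begin{enumerate}
\item[(a)] each $R_i$ is concave on $[0,\bar v_i]$, or
\item[(b)] $s^*=\bar v$.
\end{enumerate}
\end{theorem}

We begin with the lower bound. A boundary auction earns exactly what the auctioneer would earn if she had two objects and offered one to each bidder at that bidder's random reserve.

\begin{proposition}[Full insurance]\label{p1}
Every boundary auction $M$ is in $\mathcal D$. For any marginals and every $\pi\in\Pi(F_1,F_2)$,
\[
U(M,\pi)=\frac1s\int_0^s\bigl[R_1(r_1(z))+R_2(r_2(z))\bigr]\,dz .
\]
\end{proposition}

The score auction chooses $\psi$ so that the two revenue curves have the same slope along the boundary. It places no reserve inside an ironed interval, except possibly at the cap.

\begin{proposition}\label{p2}
For $0<s\le\bar v$, we have $\REG(M_s)\ge\Phi(s)-\delta(s)$.
\end{proposition}

Both propositions are proved in Appendix \ref{aa}.

We turn to the upper bound. Fix $s>0$, and define a symmetric function $S$ on $(0,\infty)^2$ by
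\begin{equation}\label{eq:S}
S(x,y)=\begin{cases}
\dfrac1{xy}-\dfrac1{s^2} & \text{if }x,y\le s,\\[2.2ex]
\dfrac{(s-y)^2}{s^2y\,(x-y)} & \text{if }y\le s<x,\\[2.2ex]
0 & \text{if }x,y>s.
\end{cases}
\end{equation}
It is the joint survival function of an infinite measure. Below the cap, this measure is a product of two equal-revenue densities, so both virtual values are zero. In the second region, $(x-y)S$ depends on $y$ alone, and this makes the two virtual values equal. Restricting the measure to $[a,\infty)\times[b,\infty)$ and multiplying by $ab$ gives our building block.

\begin{lemma}\label{l2}
For $a,b\in[0,s]$ there is a measure $B_{a,b}$ on $[0,\infty)^2$ of total mass $1-ab/s^2$, depending measurably on $(a,b)$, with the following properties.
\begin{enumerate}
\item[(i)] $B_{a,b}(v_1\ge x)$ equals $\min\{1,a/x\}-ab/s^2$ for $0<x\le s$, and $\dfrac{a(s-b)^2}{s^2(x-b)}$ for $x>s$. The same holds for $v_2$ with $a$ and $b$ exchanged.
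\item[(ii)] For every monotone allocation rule $q$, $\int(T_1^q+T_2^q)\,dB_{a,b}\le a+b-2ab/s$.
\end{enumerate}
\end{lemma}

We mix these blocks, put the remaining probability on $(s,s)$, and lower each valuation to the matching quantile of $F_i$. The resulting bound does not need bounded supports.

\begin{proposition}\label{p3}
Let $s>0$, let $\Theta$ be an interval, and let $a_1,a_2:\Theta\to[0,s]$ satisfy
\begin{equation}\label{eq:kappa}
\kappa:=1-\int_\Theta\Bigl(1-\frac{a_1a_2}{s^2}\Bigr)dc\ \ge\ 0 .
\end{equation}
Suppose that, for $i=1,2$,
\begin{align}
R_i(x)&\le x-\int_\Theta(x-a_i)^+\,dc&&\text{for }0<x\le s,\label{eq:body}\\
D_i(x)&\le\int_\Theta\frac{a_i(s-a_j)^2}{s^2(x-a_j)}\,dc&&\text{for }x>s.\label{eq:tail}
\end{align}
Then there is $\pi^*\in\Pi(F_1,F_2)$ such that every $M\in\mathcal D$ satisfies
\begin{equation}\label{eq:bound}
U(M,\pi^*)\le s-\frac1s\int_\Theta(s-a_1)(s-a_2)\,dc .
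\end{equation}
\end{proposition}

For Theorem \ref{t1} we take $a_i(c)$ to be the bid at which bidder $i$'s score reaches $c$. The first-order condition for $s^*$ then supplies both \eqref{eq:kappa} and \eqref{eq:tail}.

\begin{proposition}\label{p4}
The function $\Phi$ is concave and attains its maximum on $(0,\bar v]$. There is $\pi^*\in\Pi(F_1,F_2)$ with $U(M,\pi^*)\le\max\Phi$ for all $M\in\mathcal D$.
\end{proposition}

Lemma \ref{l2} and Propositions \ref{p3} and \ref{p4} are proved in Appendix \ref{ab}. Theorem \ref{t1} follows from Propositions \ref{p1}, \ref{p2} and \ref{p4}. For part (b), note that $\hat R_i(\bar v_i)=R_i(\bar v_i)$.

\begin{corollary}\label{c1}
Let $F_1=F_2=F$ have bounded support.
\begin{enumerate}
\item[(a)] If $R$ is concave on $[0,\bar v]$, let $s^*$ maximize $E[\min\{v,s\}^2]/s$ on $(0,\bar v]$. The maximum value is $\Opt$, and the second-price auction with a reserve uniform on $[0,s^*]$ is maxmin.
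\item[(b)] If $\bar v^2\Pr(v=\bar v)\ge\int_0^{\bar v}\hat R$, then $M_{\bar v}$ is maxmin and $\Opt=\frac2{\bar v}\int_0^{\bar v}\hat R$. The condition holds for every $F$ with $\Pr(v=\bar v)\ge1/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
With identical marginals, $\Phi(s)=\frac2s\int_0^s(s-u)\hat R'(u)\,du=\frac2s\int_0^s\hat R$. By Proposition \ref{p1}, the boundary auction with $\psi(x)=\min\{x,s\}$ earns $\frac2s\int_0^sR$. The second-price auction with the same reserve and untruncated bids earns at least as much at every profile. This proves (a). The condition in (b) says that $\Phi'(\bar v-)\ge0$, so $\bar v$ maximizes $\Phi$. The last claim follows from $\hat R(x)\le x$.
\end{proof}

\begin{remark}
When $R$ is concave, the condition in (b) is Zhang's atom condition. His Theorem 1 is therefore the intersection of cases (a) and (b). Case (a) also strengthens the two-bidder case of his Theorem 3 from standard mechanisms to all dominant-strategy mechanisms.
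\end{remark}

\begin{example}
Let $F_i$ be uniform on $[0,\bar v_i]$, with $\bar v_1\ge\bar v_2$. Then $m_i(x)=2x/\bar v_i-1$ on $[0,\bar v_i)$, so bids below the cap are ranked by their quantiles. Integration gives $\Phi(s)=s-s^2(3\bar v_1-\bar v_2)/(3\bar v_1^2)$. Hence
\[
s^*=\frac{3\bar v_1^2}{2(3\bar v_1-\bar v_2)},\qquad \Opt=\frac{3\bar v_1^2}{4(3\bar v_1-\bar v_2)} .
\]
\end{example}

\subsection{Regular Marginals}\label{s42}

Let $F_1=F_2=F$. We call $F$ \textit{regular} if it is atomless, its support is an interval with endpoints $\underline v<\bar v\le\infty$, it has a continuous positive density $f$ on $(\underline v,\bar v)$, and its virtual value $\phi(x)=x-D(x)/f(x)$ is non-decreasing there. For such $F$, the equation
\begin{equation}\label{eq:root}
sR(s)=\int_0^sR(x)\,dx
\end{equation}
has a unique positive solution $s^*$, as shown in Appendix \ref{ac}. Let $\mathit{SPA}^*$ be the second-price auction with a reserve uniform on $[0,s^*]$.

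\begin{theorem}\label{t2}
Let $F$ be regular. Then $\mathit{SPA}^*$ guarantees $2R(s^*)$, and no standard mechanism in $\mathcal D$ guarantees more. Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] $R$ is concave on $[0,s^*]$.
\item[(ii)] $\mathit{SPA}^*$ is maxmin among all dominant-strategy mechanisms.
\item[(iii)] Some standard mechanism is maxmin among all dominant-strategy mechanisms.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{ac}. If (i) fails, pooling the bids in the ironed intervals strictly raises the guarantee. If (i) holds, Proposition \ref{p3} applies, because the mixture of blocks has a tail at least as heavy as that of any regular distribution with the same $D(s^*)$ and $f(s^*)$.

\begin{example}
Let $f(x)$ be proportional to $x^{k-1}e^{-x^\beta}$, with $k,\beta\ge1$. This family includes the exponential and half-normal distributions, and the gamma and Weibull distributions with shape at least one. The density is log-concave, so $F$ is regular.

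The function $g(x)=x^2f(x)$ increases up to the point $x_0$ with $\beta x_0^\beta=k+1$. For $w\ge0$,
\[
\ln\frac{g(x_0e^{-w})}{g(x_0e^{w})}=2x_0^\beta\bigl(\sinh(\beta w)-\beta w\bigr)\ge0 .
\]
Hence $\int_0^{x_0}g(y)\,dy\ge\int_0^{x_0}g(x_0^2/y)\,dy=x_0R(x_0)$. Since $\int_0^{x_0}g=2\int_0^{x_0}R-x_0R(x_0)$, we get $x_0R(x_0)\le\int_0^{x_0}R$, and so $s^*\le x_0$. Thus $\mathit{SPA}^*$ is maxmin for the whole family. For the unit exponential, $s^*\approx1.793$ solves $e^s=1+s+s^2$, and $\Opt\approx0.597$.
\end{example}

\subsection{Convex Revenue Curves}\label{s43}

The same upper bound solves the case in which Zhang's monotonicity condition is reversed on the support.

\begin{theorem}\label{t3}
Let $F_1=F_2=F$ be non-degenerate. Suppose that $D(b)=1$ for some $b>0$ and that $R$ is convex on $[b,\infty)$. Let $p^*$ maximize $(p-b)D(p)$. It is maxmin to offer the object to bidder 1 at price $p^*$ and, if she declines, to bidder 2 at price $b$. The guarantee is $b+(p^*-b)D(p^*)$.
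\end{theorem}

The proof is in Appendix \ref{ac}. On the support, this mechanism coincides with the boundary auction with cap $p^*$ and $\psi=b$ below the cap.

\begin{example}
Let $D(x)=(b/x)^\beta$ for $x\ge b$, with $\beta>1$. Then $p^*=b\beta/(\beta-1)$ and $\Opt=b+b(\beta-1)^{\beta-1}/\beta^\beta$. For $\beta=2$ this is $1.25\,b$, whereas the best standard mechanism guarantees $2b/\sqrt e\approx1.213\,b$.
\end{example}

\section{Limits of Boundary Auctions}\label{s5}

All the optima above are attained by boundary auctions. This does not extend to arbitrary marginals.

\begin{proposition}\label{p5}
Let $v_1$ equal $2,4,8$ with probabilities $\frac34,\frac18,\frac18$, and let $v_2$ equal $1$ or $3$ with equal probabilities. Every boundary auction guarantees at most $5/2$, but $\Opt\ge81/32$.
\end{proposition}

The proof is in Appendix \ref{ad}. The better mechanism offers the lower bidder a share of the object at a low price when the higher bid is intermediate, and it withdraws the offer when that bid is at its top. By Proposition \ref{p1}, randomizing over boundary auctions cannot match it.

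\section{Concluding Remarks}\label{s6}

With two bidders, the correlation-robust problem over all dominant-strategy mechanisms has an explicit solution for any two concave revenue curves, and more generally whenever the optimal cap avoids the ironed intervals. The second-price auction with a uniform reserve is the symmetric concave case. Among regular marginals, it is optimal exactly when the revenue curve is concave up to the cap.

When the cap falls inside an ironed interval, Theorem \ref{t1} determines the optimal guarantee only up to $\delta(s^*)$. Theorems \ref{t2} and \ref{t3} settle some of these cases, and Proposition \ref{p5} shows that a complete solution needs a larger family of mechanisms.

\begin{thebibliography}{99}
\bibitem[Bachrach et~al.(2026)]{bachrach} Bachrach, N., Chen, Y.-C., Talgam-Cohen, I., Yang, X., and Zhang, W. (2026). Revenue guarantee equivalence between dominant-strategy and Bayesian mechanisms. arXiv:2610.29208.
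\bibitem[Bei et~al.(2019)]{bei} Bei, X., Gravin, N., Lu, P., and Tang, Z.~G. (2019). Correlation-robust analysis of single item auction. In \textit{Proceedings of SODA}.
\bibitem[Carroll(2017)]{carroll} Carroll, G. (2017). Robustness and separation in multidimensional screening. \textit{Econometrica}, 85, 453--488.
\bibitem[Che(2019)]{che} Che, E. (2019). Distributionally robust optimal auction design under mean constraints. arXiv:1911.07103.
\bibitem[Devanur et~al.(2016)]{dhp} Devanur, N.~R., Huang, Z., and Psomas, C.-A. (2016). The sample complexity of auctions with side information. In \textit{Proceedings of STOC}.
\bibitem[Fiat et~al.(2016)]{fedex} Fiat, A., Goldner, K., Karlin, A.~R., and Koutsoupias, E. (2016). The FedEx problem. In \textit{Proceedings of EC}.
\bibitem[He and Li(2022)]{heli} He, W. and Li, J. (2022). Correlation-robust auction design. \textit{Journal of Economic Theory}, 200, 105403.
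\bibitem[Ko\c{c}yi\u{g}it et~al.(2020)]{kocyigit} Ko\c{c}yi\u{g}it, \c{C}., Iyengar, G., Kuhn, D., and Wiesemann, W. (2020). Distributionally robust mechanism design. \textit{Management Science}, 66, 159--189.
\bibitem[Myerson(1981)]{myerson} Myerson, R.~B. (1981). Optimal auction design. \textit{Mathematics of Operations Research}, 6, 58--73.
\bibitem[Roesler and Szentes(2017)]{rs} Roesler, A.-K. and Szentes, B. (2017). Buyer-optimal learning and monopoly pricing. \textit{American Economic Review}, 107, 2072--2080.
\bibitem[R\"uschendorf(2009)]{rusch} R\"uschendorf, L. (2009). On the distributional transform, Sklar's theorem, and the empirical copula process. \textit{Journal of Statistical Planning and Inference}, 139, 3921--3927.
\bibitem[Suzdaltsev(2020)]{suz} Suzdaltsev, A. (2020). An optimal distributionally robust auction. arXiv:2006.05192.
\bibitem[Zhang(2021)]{zhang} Zhang, W. (2021). Correlation-robust optimal auctions. arXiv:2105.04697. Theorem numbers refer to the draft of March 31, 2022.
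\end{thebibliography}

\appendix

\section{Proofs for Section \ref{s41}: The Lower Bound}\label{aa}

\subsection{Proof of Proposition \ref{p1}}

Fix $z$ and the opponent's bid. The winning bids of a bidder form an upper interval, possibly empty, and a winner pays its left endpoint. So the auction is in $\mathcal D$.

Define $\lambda_i(x)=\frac1s\int_0^sr_i(z)\one\{r_i(z)\le x\}\,dz$. By right-continuity, $r_1(z)\le x$ if and only if $z\le\psi(x)$. Also, $\{z\in(0,s):r_2(z)\le y\}$ is an initial interval of length $\chi(y)$. Hence
\[
s\lambda_1(v_1)=\int_0^{\psi(v_1)}r_1,\qquad s\lambda_2(v_2)=\int_0^{\chi(v_2)}\psi .
\]
Suppose that $x,y\in[0,s]$ are such that $\psi\le y$ on $[0,x)$ and $\psi\ge y$ on $(x,s)$. The graph of $\psi$ splits the rectangle $[0,x]\times[0,y]$ into two parts, and adding their areas gives
\begin{equation}\label{eq:young}
xy=\int_0^x\psi+\int_0^yr_1 .
\end{equation}

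\textit{Case 1: bidder 1 is the candidate.} Put $y=\min\{v_2,s\}$, so that $y\le\psi(v_1)$. We have $r_1(z)\le\chi(v_2)$ for $z\le y$ and $r_1(z)\ge\chi(v_2)$ for $z>y$. By \eqref{eq:young} at $(\chi(v_2),y)$,
\[
st_1(v)=y\chi(v_2)+\int_y^{\psi(v_1)}r_1=s\lambda_1(v_1)+s\lambda_2(v_2).
\]

\textit{Case 2: bidder 2 is the candidate.} Now $v_1<s$ and $\psi(v_1)\le v_2$, so $v_1\le\chi(v_2)$. By \eqref{eq:young} at $(v_1,\psi(v_1))$,
\[
st_2(v)=v_1\psi(v_1)+\int_{v_1}^{\chi(v_2)}\psi=s\lambda_1(v_1)+s\lambda_2(v_2).
\]

Thus $t_1+t_2=\lambda_1(v_1)+\lambda_2(v_2)$ at every profile. Finally, $E[\lambda_i(v_i)]=\frac1s\int_0^sR_i(r_i(z))\,dz$. \qed

\subsection{Proof of Proposition \ref{p2}}

Because $R_i$ is upper semicontinuous, the set $\{(x,y):0\le x\le\bar v_i,\ 0\le y\le R_i(x)\}$ is compact. So is its convex hull, whose upper boundary is the graph of $\hat R_i$. It follows that $\hat R_i$ is continuous, that $\hat R_i(x)=-\int_0^xm_i$, and that $\hat R_i=R_i$ at every extreme point of this boundary. For real $c$, the numbers $|\{m_i<c\}|$ and $|\{m_i\le c\}|$ are the smallest and the largest maximizer of $\hat R_i(x)+cx$. They give extreme points, so $\hat R_i=R_i$ at both.

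In $[0,s)^2$, the sets $\{(u,w):\psi(u)<w\}$ and $\{(u,w):m_1(u)<m_2(w)\}$ differ only on the graph of $\psi$, which is null. Hence, for all $u\in(0,s)$ and almost all $w\in(0,s)$,
\[
r_2(u)=\min\bigl\{s,\ |\{m_2\le m_1(u)\}|\bigr\},\qquad
r_1(w)=\min\bigl\{s,\ |\{m_1<m_2(w)\}|\bigr\}.
\]
If $m_1(u)=\infty$, then $\bar v_1<s\le\bar v_2$ and $r_2(u)=s$. Likewise, if $m_2(w)=\infty$, then $\bar v_2<s\le\bar v_1$ and $r_1(w)=s$. So almost surely $r_i\le\bar v_i$, and $\hat R_i(r_i)=R_i(r_i)$ unless $r_i=s$. Moreover,
\begin{align*}
\hat R_1(r_1(w))&=-\int_0^sm_1(u)\one\{m_1(u)<m_2(w)\}\,du,\\
\hat R_2(r_2(u))&=-\int_0^sm_2(w)\one\{m_2(w)\le m_1(u)\}\,dw .
\end{align*}
Integrating and adding gives $\int_0^s[\hat R_1(r_1(z))+\hat R_2(r_2(z))]\,dz=s\Phi(s)$.

If $r_2(u)=s$ for some $u<s$, then $r_1(z)\le u<s$ for all $z$. So at most one bidder's reserve ever equals $s$. Replacing $\hat R_i$ by $R_i$ therefore lowers the average by at most $\delta(s)$, and Proposition \ref{p1} completes the proof. \qed

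\section{Proofs for Section \ref{s41}: The Upper Bound}\label{ab}

\subsection{Proof of Lemma \ref{l2}}

The function $S$ in \eqref{eq:S} is continuous and vanishes as either argument tends to infinity. For $y\ne s$, let $L=-\partial S/\partial y$. Then
\[
L(x,y)=\begin{cases}
\dfrac1{xy^2}&\text{if }y<s,\ x\le s,\\[2.2ex]
\dfrac{s^2-y^2}{s^2y^2(x-y)}-\dfrac{(s-y)^2}{s^2y(x-y)^2}&\text{if }y<s<x,\\[2.2ex]
\dfrac{(s-x)^2}{s^2x(y-x)^2}&\text{if }x\le s<y,\\[2.2ex]
0&\text{if }x,y>s.
\end{cases}
\]
For each such $y$, $L(\cdot,y)$ is continuous, including at $x=s$, and it vanishes at infinity. The function $\sigma=-\partial L/\partial x$ is symmetric. It equals $1/(xy)^2$ for $x,y<s$ and zero for $x,y>s$. For $y<s<x$,
\[
\sigma(x,y)=\frac{(s-y)\bigl[(s+y)(x-y)-2y(s-y)\bigr]}{s^2y^2(x-y)^3}\ge0,
\]
because $s+y\ge2y$ and $x-y\ge s-y$. Therefore $L(x,y)=\int_x^\infty\sigma(z,y)\,dz$, and $S$ is the joint survival function of the density $\sigma$.

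Let $\mu=-\partial(xL)/\partial x=x\sigma-L$. This is bidder 1's virtual value times the density. Differentiation gives
\[
\mu(x,y)=\mu(y,x)=\frac{2(s-y)(x-s)}{s^2(x-y)^3}\qquad\text{for }y<s<x,
\]
and $\mu=0$ when $x$ and $y$ are on the same side of $s$. So $\mu$ is non-negative and \textit{symmetric}. As $x\to\infty$, $xL(x,y)$ tends to $e(y):=(y^{-2}-s^{-2})^+$. Consequently
\begin{equation}\label{eq:key}
xL(x,y)=\int_x^\infty\mu(z,y)\,dz+e(y).
\end{equation}
In particular, $\int_s^\infty\mu(z,y)\,dz=s^{-2}$ for $y<s$.

For $a,b>0$, let $B_{a,b}$ have density $ab\,\sigma$ on $Q=[a,\infty)\times[b,\infty)$ and zero elsewhere. Its total mass is $abS(a,b)=1-ab/s^2$. Part (i) follows from $B_{a,b}(v_1\ge x)=abS(\max\{x,a\},b)$.

For (ii), fix $v_2=y\ge b$ with $y\neq s$, and take $\rho(u)$ as in \eqref{eq:layer}. If $\rho(u)$ is finite, then \eqref{eq:key} at $x=\max\{\rho(u),a\}$ gives
\[
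\rho(u)\int_a^\infty\one\{q_1(z,y)>u\}\,\sigma(z,y)\,dz\le\int_a^\infty\one\{q_1(z,y)>u\}\,\mu(z,y)\,dz+e(y).
\]
Layers $u$ with $\rho(u)=\infty$ contribute nothing to the payment. Integrating over $u\in(0,1)$ and over $y\ge b$ yields
\[
\int_QT_1^q\,\sigma\le\int_Qq_1\,\mu+\int_b^se .
\]
Since $\sigma$ and $\mu$ are symmetric, the same argument gives $\int_QT_2^q\,\sigma\le\int_Qq_2\,\mu+\int_a^se$. Now $q_1+q_2\le1$, $\mu\ge0$, and $\int_Q\mu=(s-b)/s^2+(s-a)/s^2$. Hence
\[
\int_Q(T_1^q+T_2^q)\,\sigma\le\int_b^s\frac{dy}{y^2}+\int_a^s\frac{dx}{x^2}=\frac1a+\frac1b-\frac2s .
\]
Multiplying by $ab$ proves (ii).

If $a=0$, let $B_{0,b}$ be the probability measure with $v_1=0$ and $\Pr(v_2\ge y)=\min\{1,b/y\}$ for $y>0$. Then (i) holds. Bidder 1 pays nothing, and by \eqref{eq:layer} bidder 2 pays at most $b$ in expectation, so (ii) holds too. The case $b=0$ is symmetric. \qed

\subsection{Proof of Proposition \ref{p3}}

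Let $\tilde\pi$ be $\int_\Theta B_{a_1(c),a_2(c)}\,dc$ plus an atom of size $\kappa$ at $(s,s)$. By \eqref{eq:kappa} it is a probability measure. Revenue at $(s,s)$ is at most $s$. So Lemma \ref{l2}(ii) gives, for every monotone allocation rule $q$,
\begin{equation}\label{eq:tilde}
\int(T_1^q+T_2^q)\,d\tilde\pi\le\kappa s+\int_\Theta\Bigl(a_1+a_2-\frac{2a_1a_2}s\Bigr)dc=s-\frac1s\int_\Theta(s-a_1)(s-a_2)\,dc .
\end{equation}
By Lemma \ref{l2}(i), $\tilde\pi(v_i\ge x)$ equals $1-\int_\Theta(1-a_i/x)^+dc$ for $0<x\le s$, and it equals the right side of \eqref{eq:tail} for $x>s$. Thus \eqref{eq:body} and \eqref{eq:tail} say that the marginal $\tilde F_i$ of $\tilde\pi$ first-order dominates $F_i$.

Let $\tilde v\sim\tilde\pi$, and let $\xi$ be independent and uniform on $(0,1)$. Define
\[
u_i(x)=\tilde F_i(x-)+\xi\bigl(\tilde F_i(x)-\tilde F_i(x-)\bigr),\qquad \eta_i(x)=\min\{x,\ F_i^{-1}(u_i(x))\},
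\]
where $F_i^{-1}(u)=\inf\{x\ge0:F_i(x)\ge u\}$. The variable $u_i(\tilde v_i)$ is uniform, and $\tilde v_i=\tilde F_i^{-1}(u_i(\tilde v_i))$ almost surely; this is the distributional transform \citep{rusch}. Since $F_i^{-1}\le\tilde F_i^{-1}$, the variable $v_i=\eta_i(\tilde v_i)$ has distribution $F_i$. Let $\pi^*$ be the law of $(v_1,v_2)$.

Take $(q,t)\in\mathcal D$ and condition on $\xi$. Each $\eta_i$ is non-decreasing and satisfies $\eta_i(x)\le x$. So $\tilde q(x,y)=q(\eta_1(x),\eta_2(y))$ is a monotone allocation rule, and
\[
T_i^{\tilde q}(\tilde v)=\int_0^{\tilde v_i}\bigl(q_i(v)-q_i(\eta_i(z),v_j)\bigr)dz
\ge\int_0^{v_i}\bigl(q_i(v)-q_i(z,v_j)\bigr)dz\ge t_i(v).
\]
The first inequality holds because the integrand on the left is non-negative, $v_i\le\tilde v_i$, and $\eta_i(z)\le z$. The second is Lemma \ref{l1}. Applying \eqref{eq:tilde} to $\tilde q$ and averaging over $\xi$ proves \eqref{eq:bound}. \qed

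\subsection{Proof of Proposition \ref{p4}}

For $c>-1$ let $p_i(c)=|\{m_i\le c\}|$ and $p=\max\{p_1,p_2\}$. These functions are non-decreasing, and $p_i(c)\to\bar v_i$ as $c\to\infty$. Since $(x-p_i(c))^+=|\{u\in[0,x):m_i(u)>c\}|$, Fubini's theorem gives
\begin{align}
\hat R_i(x)&=x-\int_{-1}^\infty(x-p_i)^+\,dc&&(0\le x\le\bar v_i),\label{eq:Rp}\\
\Phi(s)&=s-\frac1s\int_{-1}^\infty(s-p_1)^+(s-p_2)^+\,dc&&(0<s\le\bar v).\label{eq:Phip}
\end{align}

\textit{Step 1: the maximizer.} Choose $i$ with $\bar v_i=\bar v$. Then \eqref{eq:Rp} and \eqref{eq:Phip} give $\hat R_i(s)\le\Phi(s)\le s$, and dominated convergence shows that $\Phi$ is continuous. Since $\Phi(0+)=0$ and $\hat R_i$ takes positive values, $\Phi$ attains its maximum on $(0,\bar v]$.

For each $c$, the function $s\mapsto(s-p_1)^+(s-p_2)^+/s$ is convex. It is zero up to $p$, and its derivative after $p$ is $1-p_1p_2/s^2$, which is non-negative and non-decreasing. So $\Phi$ is concave. Monotone convergence of difference quotients gives
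\[
\Phi'(s-)=1-\int_{\{p<s\}}\Bigl(1-\frac{p_1p_2}{s^2}\Bigr)dc,\qquad
\Phi'(s+)=1-\int_{\{p\le s\}}\Bigl(1-\frac{p_1p_2}{s^2}\Bigr)dc,
\]
where the second formula is for $s<\bar v$.

\textit{Step 2: the mixture.} Let $s$ be a maximizer. The sets $\{p<s\}$ and $\{p\le s\}$ are initial subintervals of $(-1,\infty)$. Call their right endpoints $c_0\le c_1$. We take $\Theta=(-1,\tau)$ and $a_i=p_i$, with $\tau$ chosen as follows.

If $s=\bar v$, take $\tau=c_0\le\infty$. Then $\kappa=\Phi'(s-)\ge0$. If $s<\bar v$, then $c_1<\infty$ and $\Phi'(s-)\ge0\ge\Phi'(s+)$. By continuity, some $\tau\in[c_0,c_1]$ gives $\kappa=0$, that is,
\begin{equation}\label{eq:foc}
\tau=\int_\Theta\frac{p_1p_2}{s^2}\,dc .
\end{equation}
In both cases $p\le s$ on $\Theta$, and $p(c)\ge s$ for $c>\tau$. By \eqref{eq:Phip}, the right side of \eqref{eq:bound} is therefore $\Phi(s)$.

\textit{Step 3: the marginals.} For $x\le\min\{s,\bar v_i\}$, \eqref{eq:body} follows from \eqref{eq:Rp}. For $\bar v_i<x\le s$, its left side is zero. Its right side is non-negative, because $(1-p_i/x)^+\le1-p_1p_2/s^2$ on $\Theta$ and $\kappa\ge0$.

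Condition \eqref{eq:tail} is trivial for $x>\bar v_i$. Suppose that $s<x\le\bar v_i$, so that \eqref{eq:foc} holds. By \eqref{eq:Rp},
\[
R_i(x)\le x-\int_\Theta(x-p_i)\,dc=\int_\Theta p_i\,dc-\tau x=\int_\Theta p_i\,\frac{s^2-p_jx}{s^2}\,dc .
\]
The identity
\[
x(s-p_j)^2-(s^2-p_jx)(x-p_j)=p_j(x-s)^2
\]
shows that the last integrand is at most $x\,p_i(s-p_j)^2/\bigl(s^2(x-p_j)\bigr)$. Dividing by $x$ gives \eqref{eq:tail}, and Proposition \ref{p3} applies. \qed

\section{Proofs for Sections \ref{s42} and \ref{s43}}\label{ac}

\subsection{Proof of Theorem \ref{t2}}

\textit{Step 1: the cap.} Let $h(x)=xR(x)-\int_0^xR$, so that $h'=xR'$ almost everywhere. The average $\frac1x\int_0^xR$ tends to zero at both $0$ and $\infty$, and its maximizer is a positive root of $h$.

Any positive root $s$ lies in $(\underline v,\bar v)$. Since $R$ is not constant on $(0,s)$ and $\int_0^sxR'\,dx=0$, the derivative $R'$ takes both signs on $(0,s)$. We have $R'=1$ below $\underline v$ and $R'=-f\phi$ on $(\underline v,\bar v)$. So $R'$ changes sign only once, and $R'<0$ on $[s,\bar v)$. Hence the root $s=s^*$ is unique, $h>0$ on $(0,s)$, and $R(x)\le R(s)$ for $x\ge s$.

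As in the proof of Corollary \ref{c1}, $\REG(\mathit{SPA}^*)\ge\frac2s\int_0^sR=2R(s)$.

\textit{Step 2: standard mechanisms.} We use the joint distribution of \citet{heli} and \citet{zhang}, and check that regularity is enough for it. Define
\[
g(x)=\frac1x\int_0^xy^2f(y)\,dy=R(x)-\frac{2h(x)}x .
\]
Then $g(0+)=0$, $g(s)=R(s)$, and $xg'=x^2f-g$. We claim that $g'\ge0$ on $(\underline v,s)$; below $\underline v$ we have $g=0$.

If $\phi(x)\ge0$, then $x^2f(x)\ge R(x)\ge g(x)$. Suppose instead that $\phi(x)=-k<0$. Then $f(z)/D(z)\le1/(z+k)$ for $\underline v<z\le x$, with equality at $x$. So $(z+k)D(z)$ is non-decreasing on this range. For $\underline v<y<x$ it follows that
\[
y^2f(y)\le\frac{y^2}{(y+k)^2}\,(y+k)D(y)\le\frac{x^2}{(x+k)^2}\,(x+k)D(x)=x^2f(x).
\]
Again $g(x)\le x^2f(x)$, which proves the claim.

Let $\gamma(x)=1/x^2$ for $x<s$ and $\gamma(x)=f(x)/R(s)$ for $x\ge s$. Then $p\int_p^\infty\gamma$ equals $1$ for $p\le s$ and is at most $1$ for $p>s$. Consider the symmetric density that equals $\gamma(x)g'(y)$ for $y<\min\{x,s\}$ and vanishes when both valuations exceed $s$. Its marginal density is $g(x)/x^2+g'(x)/x=f(x)$ for $x<s$, and $g(s)\gamma(x)=f(x)$ for $x>s$.

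In a standard mechanism, the lower bidder pays at most zero. When the lower valuation is $y$, all prices $\rho(u)$ in \eqref{eq:layer} for the higher bidder are at least $y$, and each yields revenue density at most $g'(y)$. Total revenue is thus at most $2\int_0^sg'=2R(s)$. This proves the first sentence of the theorem.

\textit{Step 3: (i) implies (ii).} Let $\tau=-R'(s)=sf(s)-D(s)$ and $\Theta=(-1,\tau)$. Take $a_1=a_2=a$, where $a(c)=|\{x\in(0,s):-R'(x)\le c\}|$. Since $R'$ is continuous at $s$, we have $a<s$ on $\Theta$. By concavity and Fubini's theorem,
\[
\int_\Theta(x-a)^+\,dc=x-R(x)\qquad(0<x\le s),
\]
which gives \eqref{eq:body}. Evaluating this identity at $s$, and also integrating it over $x\in(0,s)$ and using \eqref{eq:root}, we get
\[
\int_\Theta(s-a)\,dc=s-R(s),\qquad\int_\Theta(s-a)^2\,dc=s^2-2sR(s).
\]
These two identities show that $\kappa=0$ and that the right side of \eqref{eq:bound} is $2R(s)$. With $\omega=a(s-a)/s^2$, they also give
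\[
\int_\Theta\omega\,dc=D(s),\qquad\int_\Theta\frac{\omega}{s-a}\,dc=\frac{\tau s+R(s)}{s^2}=f(s).
\]
For $x>s$, the Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:cs}
\int_\Theta\frac{a(s-a)^2}{s^2(x-a)}\,dc=\int_\Theta\omega\,\frac{s-a}{x-a}\,dc
\ge\frac{\bigl(\int_\Theta\omega\,dc\bigr)^2}{\int_\Theta\omega\,\frac{x-a}{s-a}\,dc}=\frac{D(s)^2}{D(s)+(x-s)f(s)} .
\end{equation}
By regularity, $f(z)/D(z)\ge1/(z-\phi(s))$ on $[s,\bar v)$. Integrating gives
\[
D(x)\le D(s)\,\frac{s-\phi(s)}{x-\phi(s)},
\]
and this is the right side of \eqref{eq:cs}. So \eqref{eq:tail} holds, and Proposition \ref{p3} gives $\Opt\le2R(s)$.

\textit{Step 4: the other implications.} Statement (ii) implies (iii) because $\mathit{SPA}^*$ is standard. Suppose that (i) fails, and let $C$ be the least concave majorant of $R$ on $[0,s]$. Since $R$ is continuous, $\int_0^sC>\int_0^sR$.

The law of $\min\{v,s\}$ has top $s$ and revenue curve $R$ on $[0,s]$. By Proposition \ref{p2}, its score auction with cap $s$ guarantees at least $\frac2s\int_0^sC>2R(s)$. By Proposition \ref{p1}, that auction has the same guarantee under $F$. Step 2 then shows that (iii) fails. \qed

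\subsection{Proof of Theorem \ref{t3}}

The function $(p-b)D(p)$ is upper semicontinuous and vanishes at infinity, so $p^*$ exists. Put $K=(p^*-b)D(p^*)>0$. Bidder 2 accepts the price $b$ almost surely, so the mechanism earns $b+K$ under every correlation structure.

Since $R$ is convex on $[b,\infty)$ and tends to zero, it is non-increasing there. Hence $K=(1-b/p^*)R(p^*)<b$. Choose $s>b$ with
\[
K=b\,\frac{s-b}{s+b}.
\]
Apply Proposition \ref{p3} with $a_1=a_2=b$ and an interval $\Theta$ of length $s^2/(s^2-b^2)$. Then $\kappa=0$.

The right side of \eqref{eq:tail} is $K/(x-b)$, which is at least $D(x)$ by the definition of $K$. The right side of \eqref{eq:body} is $x$ on $(0,b]$. It is affine on $[b,s]$, with value $b=R(b)$ at $b$ and value $sK/(s-b)\ge R(s)$ at $s$. So \eqref{eq:body} follows from the convexity of $R$. Finally, the bound \eqref{eq:bound} equals $2sb/(s+b)=b+K$. \qed

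\section{Proof for Section \ref{s5}: Proposition \ref{p5}}\label{ad}

\textit{Boundary auctions.} Let $C_i\ge R_i$ be piecewise linear on $[0,s]$, with $C_i(0)=0$. By Proposition \ref{p1}, a boundary auction $M$ with cap $s$ satisfies
\[
s\REG(M)\le\int_0^s\!\!\int_0^s\bigl[C_1'(u)\one\{\psi(u)<w\}+C_2'(w)\one\{w\le\psi(u)\}\bigr]\,du\,dw\le J,
\]
where $J=\int_0^s\int_0^s\max\{C_1'(u),C_2'(w)\}\,du\,dw$.

If $s\le2$, revenue never exceeds $2$. For $s>2$, let $C_1$ interpolate $(0,0)$, $(2,2)$ and $(s,1)$. It dominates $R_1$, because $R_1\le1$ on $(2,\infty)$. In both cases below, the maximum equals $1$ on the region where $u<2$ or $w<1$, which has area $3s-2$.

If $2<s\le3$, let $C_2$ interpolate $(0,0)$, $(1,1)$ and $(s,s/2)$. Then
\[
J=3s-2+(s-2)\Bigl(\frac s2-1\Bigr)=s\Bigl(\frac s2+1\Bigr)\le\frac{5s}2 .
\]
If $s>3$, let $C_2$ interpolate $(0,0)$, $(1,1)$, $(3,3/2)$ and $(s,0)$. Then
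\[
J=3s-2+\frac{s-2}2+\max\Bigl\{-(s-3),\ -\frac32(s-2)\Bigr\}=\frac{5s}2 .
\]

\textit{A better mechanism.} Consider the following allocations and payments.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{(q_1,q_2)}&\multicolumn{3}{c}{(t_1,t_2)}\\
&v_1=2&v_1=4&v_1=8&v_1=2&v_1=4&v_1=8\\\hline
v_2=1&(\frac34,0)&(\frac34,\frac14)&(1,0)&(\frac32,0)&(\frac32,\frac14)&(\frac72,0)\\
v_2=3&(0,1)&(\frac34,\frac14)&(1,0)&(0,3)&(3,\frac14)&(5,0)
\end{array}
\]
Other bids are rounded down to the support. A bidder who bids below her support receives nothing, and her opponent is treated as if she had bid her lowest support point. The allocation rule is monotone and the payments are $T^q$, so the mechanism is in $\mathcal D$ by Lemma \ref{l1}.

Total revenue is $\frac32,\frac74,\frac72$ in the first row, and it is larger by $\frac32$ in each column of the second row. Under every correlation structure its expectation is therefore
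\[
\frac34\cdot\frac32+\frac18\cdot\frac74+\frac18\cdot\frac72+\frac12\cdot\frac32=\frac{81}{32}>\frac52 .
\]
This proves the proposition. \qed

\end{document}
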